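\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathscr E}
\newcommand{\cC}{\mathscr C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Large deviations for diffusions fully coupled to an infinite, rapidly switching background}
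\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider a small-noise diffusion modulated by a fast Markov process whose dynamics depend on the diffusion. The background may be an infinite particle system or an infinite-dimensional diffusion, and the slow variable may change all of its transition rates and its diffusion matrix. We prove the joint sample-path large deviations principle for the diffusion and the occupation measure of the background in two situations. In the first, the background is reversible and ergodic, with bounded interaction energy, and no rate of mixing is assumed. This covers Glauber dynamics at every temperature and the exclusion process. In the second, the background may be irreversible, and a reference dynamics satisfies a logarithmic Sobolev inequality. The slow noise may be degenerate. An M/M/1 background shows that a spectral gap alone is not sufficient.
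\end{abstract}

\section{Introduction}
Let $X^\e$ be a background process on a state space $\St$, and let $M^\e$ be the $\R^n$-valued process
\begin{equation}\label{sde}
M^\e_t=x_0+\int_0^t b(M^\e_s,X^\e_s)\dd s+\sqrt\e\int_0^t\sigma(M^\e_s,X^\e_s)\dd B_s .
\end{equation}
While $M^\e$ is at $x$, the background moves according to a generator $Q_x/\e$. With $a=\sigma\sigma^{\rm T}$, the pair $Z^\e=(M^\e,X^\e)$ therefore has generator
\[
\e^{-1}Q_x+G,\qquad G=b\cdot\nabla+\tfrac\e2\,a:\nabla^2 ,
\]
where $\nabla$ acts on $x$. We study the large deviations, on $[0,T]$ and as $\e\to0$, of $M^\e$ and of the occupation measure $\nu^\e(\mathrm dt,\mathrm dy)=\delta_{X^\e_t}(\mathrm dy)\dd t$.

Huang, Mandjes and Spreij \cite{HMS} treated the case that $n=1$, $\St$ is finite and $Q$ does not depend on $x$. They proved a large deviations principle (LDP) for $(M^\e,\nu^\e)$ whose rate function is a Freidlin--Wentzell action plus a time integral of the Donsker--Varadhan functional. This formula says that the background has no memory at the exponential scale: at each instant one pays only for its current deviation from equilibrium. The formula makes sense for any background, and our objective is to establish it when the background has infinitely many degrees of freedom, as a heat bath has.

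Two obstacles then appear. First, if $x$ affects infinitely many rates, or a diffusion matrix, the path laws generated by $Q_x$ and $Q_{x'}$ are mutually singular. The slow variable cannot be frozen by a change of measure. Second, the frozen dynamics need not forget its initial state uniformly, its transition probabilities are singular, and it need not have a principal eigenfunction. For the exclusion process in dimensions one and two, deviations of occupation times are not even exponentially unlikely \cite{Landim}.

Our main result is that the formula nevertheless holds in two general settings: for ergodic reversible backgrounds with bounded interaction energy, and for possibly irreversible backgrounds under a logarithmic Sobolev inequality. These correspond to the two classical settings, symmetric and hypercontractive, of the $L^2$ theory of occupation measures \cite{DS}. We need no regularity of the coefficients in the background variable, no Feller property, no Lyapunov function, and no ellipticity of $a$. We do assume that the coefficients are bounded and smooth in $x$, and that $X^\e_0$ has a square-integrable density. Some hypothesis of our type is needed: Proposition \ref{counter} gives a reversible background with a spectral gap for which the formula is wrong.

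The main idea is to let smoothness in the slow variable replace uniformity in the fast one. We estimate the backward equation in Sobolev spaces of functions of $x$ with values in $L^2(\pi)$, where $\pi$ is a reference measure on $\St$. Sobolev's inequality then bounds the $L^2(\pi)$-norm of a \emph{supremum over $x$}. Such a bound is unaffected by whatever information $M^\e_t$ carries about $X^\e_t$. It allows us to freeze the slow variable with an error that is small in operator norm (Lemma \ref{freeze}).

Large deviations in averaging go back to Freidlin \cite{Fr}, and the joint formulation to Liptser \cite{Li}. Budhiraja, Dupuis and Ganguly \cite{BDG} settled the fully coupled finite-state case with Lipschitz coefficients. A fast diffusion matrix that depends on the slow variable was handled by Veretennikov \cite{Ve} on compact manifolds, and by Puhalskii \cite{Pu16} in Euclidean space under a strongly confining drift. Kifer \cite{Ki} works under a Doeblin condition. The Hamilton--Jacobi approach of Feng and Kurtz \cite{FK} and of Kraaij and Schlottke \cite{KS} rests on a principal eigenvalue problem for the fast generator. For a single Markov process, without a slow variable, LDPs under $L^2$ hypotheses are due to Deuschel and Stroock \cite{DS}, Wu \cite{Wu}, and Jain and Krylov \cite{JK}. We know of no published fully coupled LDP for a background such as an infinite spin system.

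Several ingredients are borrowed. Blocks of length of order $\e$ are close to the fine partitions of \cite{Ve}. The energy estimate for degenerate $G$ is Ole\u{\i}nik's \cite{OR}. The role of uniform integrability comes from \cite{Wu}, the logarithmic estimate from Nash \cite{Nash}, and the reversible tilt from \cite{DV,FT}. Identifying limit points through exponential functionals is Puhalskii's method \cite{Pu01}, which we combine with the penalization used for viscosity solutions.

Section 2 contains the assumptions and examples, and Section 3 the results. Exponential tightness is checked in Section 4. Section 5 provides the Sobolev estimates and the facts about the frozen dynamics. Sections 6 and 7 give the upper and lower bound. The construction of the process and the counterexample are in the appendix.

\section{Preliminaries}
All LDPs have speed $1/\e$, and all rate functions have compact level sets. The letters $c,C$ denote positive constants that do not depend on $\e\in(0,1]$. We use the following combination of Puhalskii's compactness theorem and Varadhan's lemma.

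\begin{theorem}[\cite{Pu01,DZ}]\label{puh}
Let $(\xi^\e)$ be an exponentially tight family in a Polish space. Every sequence $\e\to0$ has a subsequence along which an LDP holds with some rate function $\hat S$, called a limit point. Along it, $\e\log\E e^{Y(\xi^\e)/\e}\to\max(Y-\hat S)$ for every bounded continuous $Y$. If the limit point is unique, the whole family obeys the LDP.
\end{theorem}

We describe the background by a Dirichlet form with a diffusive part and a jump part, either of which may be absent. Let $(\St,\pi)$ be a standard Borel probability space, and write $\|\cdot\|_p$ for the norm of $L^p(\pi)$. Let $j$ be a kernel such that $\fm(\mathrm dy,\mathrm dy')=\pi(\mathrm dy)j(y,\mathrm dy')$ is symmetric and $\sigma$-finite. On functions, a prime denotes the interchange of $y$ and $y'$. Thus $u'=u(y')$, and we put $du=u'-u$. Let $\mathsf H$ be a separable Hilbert space and $D:\D\to L^2(\pi;\mathsf H)$ a linear map on a dense subspace $\D\subset L^2(\pi)$. Set
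\[
\Gamma(u)=|Du|^2+\frac12\int(du)^2j(\cdot,\mathrm dy'),\qquad \cE(u)=\int\Gamma(u)\dd\pi,\qquad \|u\|_\D^2=\cE(u)+\|u\|_2^2 .
\]
The generator $Q_x$ has a diffusion matrix $A(x,y)$, which is a symmetric operator on $\mathsf H$, a drift $\beta(x,y)\in\mathsf H$, and jump rates $q(x,y,y')j(y,\mathrm dy')$. It is defined by $\int wQ_xu\dd\pi=-\fa_x(u,w)$, where
\[
\fa_x(u,w)=\int\big(\langle ADu,Dw\rangle-w\langle\beta,Du\rangle\big)\dd\pi+\frac12\int du\,(q'w'-qw)\dd\fm .
\]
We impose the following assumptions.
\begin{itemize}
\item[(A.1)] \emph{Reference dynamics.} The norm $\|\cdot\|_\D$ is finite and complete on $\D$. If $u_1,\dots,u_k\in\D$ and $\Phi\in C^1(\R^k)$ has bounded gradient, then $\Phi(u)\in\D$ and $D\Phi(u)=\sum_i\partial_i\Phi(u)Du_i$. The algebra $\A$ of those $f\in\D$ for which $f$ and $\Gamma(f)$ are bounded is dense in $\D$. Only constants satisfy $\cE(u)=0$ (ergodicity).
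\item[(A.2)] \emph{Coefficients.} The functions $b,\sigma,A,\beta,q$ are measurable, and smooth in $x$. Their $x$-derivatives of each order $|\alpha|\ge0$ are bounded, and so is $\int(\partial^\alpha q-\partial^\alpha q')^2j(y,\mathrm dy')$. Moreover $A\ge c$ and $q\ge c$.
\item[(A.3)] \emph{Initial condition.} $M^\e_0=x_0$, and $X^\e_0$ has law $\rho_0\pi$ with $\rho_0\in L^2(\pi)$.
\item[(A.4)] One of the following holds.
\begin{itemize}
\item[(R)] There are $U_x\in\A$ with $\sup_x\|U_x\|_\infty<\infty$ such that $\beta=-ADU_x$ and $e^{-U_x}q=e^{-U_x'}q'$. That is, $Q_x$ is reversible for $e^{-U_x}\pi$.
\item[(L)] $\mathrm{Var}_\pi(u)\le C\cE(u)$ on $\D$, and $\{f^2:\|f\|_\D\le1\}$ is uniformly integrable. Both follow if $\cE$ satisfies a logarithmic Sobolev inequality.
\end{itemize}
\end{itemize}

\begin{example}
(a) Let $\pi$ be an extremal Gibbs measure of the Ising model on $\mathbb Z^d$ at any temperature. Let $j$ be the Glauber kernel, $D=0$, and $\D$ the closure of the local functions. Ergodicity is tail triviality. Multiply the flip rate at each site $i$ by $q=g_i(x,y)e^{-dU_x/2}$, where $U_x$ depends on a fixed finite set of spins and $g_i$ does not depend on spin $i$. Subject to the bounds in (A.2), condition (R) holds. The symmetric exclusion process with a Bernoulli measure is covered in the same way.

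(b) Condition (L) holds for Glauber dynamics at high temperature \cite{SZ}, where detailed balance may now be broken at finitely many sites. It holds for a Gaussian measure in infinite dimensions with its Malliavin gradient, and any $A$ and $\beta$ as in (A.2). It also holds for finite chains with positive rates, as in \cite{HMS}, and on compact connected manifolds.
\end{example}

By (A.1), $\cE$ is a Dirichlet form, $Du^+=\mathbf 1_{\{u>0\}}Du$, and multiplication by an element of $\A$ is bounded on $\D$. As for every Dirichlet form, $\rho\mapsto\cE(\sqrt\rho)$, set to $\infty$ if $\sqrt\rho\notin\D$, is convex and lower semicontinuous on the positive cone of $L^1(\pi)$. Splitting $q$ into its symmetric and antisymmetric parts gives
\begin{equation}\label{split}
Q_x=Q^0_x+Q^1_x,\qquad Q_x^1u=\langle\beta,Du\rangle+\tfrac12\int du\,(q-q')\,j(\cdot,\mathrm dy').
\end{equation}
Here $Q^0_x$ is self-adjoint with form comparable to $\cE$, and $\|Q_x^1u\|_2^2\le C\cE(u)$. Hence $x\mapsto\fa_x$ is smooth, with bounded derivatives, as a map into the bounded forms on $\D$, and
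\begin{equation}\label{basic}
\fa_x(u,u)\ge c\cE(u)-C\|u\|_2^2,\qquad \fa_x(1,\cdot)=0,\qquad \fa_x(u,u^+)\ge\fa_x(u^+,u^+).
\end{equation}
In particular $e^{tQ_x}$ is a positive analytic semigroup on $L^2(\pi)$ that fixes constants.

Let $\omega(x)=\prod_i(1+x_i^2)^{-1}$. For a Hilbert space $\mathsf Y$, let $H^s(\mathsf Y)$ be the space of $g:\R^n\to\mathsf Y$ with $\sum_{|\alpha|\le s}\int\|\partial^\alpha g\|^2_{\mathsf Y}\,\omega\dd x<\infty$. Put $\HH^s=H^s(L^2(\pi))$, with norm $\|\cdot\|_{(s)}$, and $\HH^\infty=\bigcap_s\HH^s$. For $s>n/2$ we always use versions that are continuous in $x$; these are unique up to a $\pi$-null set of $y$. Let $\cC\subset\HH^\infty$ consist of the measurable functions whose $x$-derivatives of all orders $\ge0$ are bounded. The backward equation is
\begin{equation}\label{pde}
\partial_tu=\e^{-1}(Q+W)u+Gu+r,\qquad u(0)=g,
\end{equation}
with $W\in\cC$, $g\in\HH^\infty$, and $r\in C([0,\infty);\HH^s)$ for all $s$. The next two statements are proved in the appendix under (A.1)--(A.3).

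\begin{lemma}\label{wp}
Equation \eqref{pde} has a unique solution with $u\in L^2_{\rm loc}([0,\infty);H^s(\D))$ and $\partial_tu\in L^2_{\rm loc}([0,\infty);H^s(\D^*))$ for all $s$. It is continuous in each $\HH^s$, and each term of \eqref{pde} lies in $L^2_{\rm loc}((0,\infty);\HH^0)$. If $g,r\ge0$, then $u\ge0$.
\end{lemma}

We write $P^W_tg$ for the solution with $r=0$, and $P_t=P^0_t$. Comparison with functions of $t$ alone shows that bounded data give bounded solutions, that $P_t$ contracts the supremum norm, and that $|\log P^W_t1|\le t\|W\|_\infty/\e$.

\begin{proposition}\label{process}
There is a measurable process $Z^\e=(M^\e,X^\e)$, unique in law, such that {\rm(A.3)} holds, $M^\e$ is continuous, the law of each $X^\e_t$ is absolutely continuous with respect to $\pi$, and $\E[g(Z^\e_t)\,|\,Z^\e_\tau,\tau\le t']=P_{t-t'}g(Z^\e_{t'})$ for $g\in\cC$ and $t'\le t$. It solves the martingale problem for $\e^{-1}Q+G$ on all $g\in\cC\cap\bigcap_sH^s(\D)$ with $Qg\in\cC$. For $W\in\cC$ and $g\in\HH^\infty$,
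\begin{equation}\label{fk}
\mu^W_t(g):=\E\Big[\exp\Big(\frac1\e\int_0^tW(Z^\e_\tau)\dd\tau\Big)g(Z^\e_t)\Big]=\int P^W_tg(x_0,y)\rho_0(y)\,\pi(\mathrm dy).
\end{equation}
\end{proposition}

This is the process we study. It satisfies \eqref{sde} on an extension of the probability space, and it is the usual process whenever the martingale problem is well posed.

\begin{remark}\label{append}
For bounded measurable $V$, we may append to $M^\e$ a coordinate with drift $V(y)$ and no noise. The assumptions are preserved. By uniqueness the law of $(M^\e,X^\e)$ is unchanged, and the new coordinate equals $\int_0^tV(X^\e_\tau)\dd\tau$. The choice $V=1$ appends time.
\end{remark}

\section{Main results}
For a probability measure $\nu\ll\pi$, the Donsker--Varadhan functional \cite{DV} of $Q_x$ is
\[
J_x(\nu)=\sup\Big\{\frac1t\int\log\frac{u}{e^{tQ_x}u}\dd\nu:\ t>0,\ \log u\in L^\infty(\pi)\Big\}\ge0 .
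\]
Other measures are given the value $\infty$. For $V\in L^\infty(\pi)$ and $p\in\R^n$ define
\[
\Lambda_x(V)=\sup_\nu\{\nu(V)-J_x(\nu)\},\qquad V_{x,p}=p\cdot b(x,\cdot)+\tfrac12|\sigma(x,\cdot)^{\rm T}p|^2,\qquad H(x,p)=\Lambda_x(V_{x,p}),
\]
and $H^*(x,v)=\sup_p\{p\cdot v-H(x,p)\}$. Let $\mathbb C_T$ be the space of continuous $\varphi:[0,T]\to\R^n$ with $\varphi_0=x_0$, with the uniform metric. Put
\[
S_T(\varphi)=\int_0^TH^*(\varphi_t,\dot\varphi_t)\dd t
\]
if $\varphi$ is absolutely continuous, and $S_T(\varphi)=\infty$ otherwise.

\begin{theorem}\label{main}
Under {\rm(A.1)--(A.4)}, for every $T>0$ and $x_0\in\R^n$, the family $M^\e$ obeys the LDP in $\mathbb C_T$ with rate function $S_T$.
\end{theorem}
\begin{proof}
The family is exponentially tight by Proposition \ref{tight}. Every limit point $\hat S$ satisfies $\hat S\ge S_T$ by Proposition \ref{upper}, and $\hat S\le S_T$ by Proposition \ref{lower}. Now apply Theorem \ref{puh}.
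\end{proof}

For the joint statement, let $\St$ be a compact metric space on which $b(x,\cdot)$ and $\sigma(x,\cdot)$ are continuous. This is no restriction. One can embed $\St$ in the Hilbert cube so that any countable set of bounded measurable functions becomes continuous, and pass to the closure; our assumptions involve no topology. Let $\mathbb M_T$ be the compact space of measures $\nu_t(\mathrm dy)\dd t$ on $[0,T]\times\St$, with $\nu_t(\St)=1$, under the weak topology. Define
\[
\tilde I_T(\varphi,\nu)=\int_0^T\bar J_{\varphi_t}(\nu_t)\dd t,\qquad \bar J_x(\mu)=\sup_{V\in C(\St)}\{\mu(V)-\Lambda_x(V)\}.
\]
Thus $\bar J_x$ is the lower semicontinuous envelope of the convex function $J_x$. With $\hat b_t=\nu_t(b(\varphi_t,\cdot))$ and $\hat a_t=\nu_t(a(\varphi_t,\cdot))$, define
\[
I_T(\varphi,\nu)=\int_0^T\sup_p\big\{p\cdot(\dot\varphi_t-\hat b_t)-\tfrac12p\cdot\hat a_tp\big\}\dd t
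\]
for absolutely continuous $\varphi$, and $I_T=\infty$ otherwise. When $\hat a_t$ is invertible, the integrand is $\frac12|\hat a_t^{-1/2}(\dot\varphi_t-\hat b_t)|^2$.

\begin{theorem}\label{joint}
Under {\rm(A.1)--(A.4)}, the family $(M^\e,\nu^\e)$ obeys the LDP in $\mathbb C_T\times\mathbb M_T$ with rate function $I_T+\tilde I_T$.
\end{theorem}
\begin{proof}
Let $V_1,V_2,\dots$ be dense in $C(\St)$. The map $\nu\mapsto(\int_0^\cdot\nu_t(V_i)\dd t)_{i\ge1}$ identifies $\mathbb M_T$ with a compact subset of $C([0,T])^{\mathbb N}$. Append the first $k$ of these integrals to $M^\e$ as in Remark \ref{append}, and apply Theorem \ref{main}. By the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ}, the pair obeys the LDP. Its rate function is infinite unless $\varphi$ is absolutely continuous. In that case, by monotone convergence in $k$, it is the time integral of
\[
\sup_{p\in\R^n}\ \sup_{V\in\mathrm{span}(V_i)}\big\{p\cdot\dot\varphi_t+\nu_t(V)-\Lambda_{\varphi_t}(V+V_{\varphi_t,p})\big\}.
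\]
As $\Lambda_x$ is $1$-Lipschitz, $V$ may range over $C(\St)$. Replacing $V$ by $V-V_{\varphi_t,p}$ separates the two suprema and gives the integrands of $I_T$ and $\tilde I_T$.
\end{proof}

One can neither drop the boundedness of $U_x$ in (R) nor keep only the Poincar\'e inequality in (L).

\begin{proposition}\label{counter}
There is a system satisfying {\rm(A.1)--(A.3)} and the Poincar\'e inequality, in which every $Q_x$ is an M/M/1 generator with load in $[\frac14,\frac34]$, such that $M^\e$ does not obey the LDP with rate function $S_T$.
\end{proposition}

\section{Exponential tightness}
By Proposition \ref{process}, $M^\e$ has bounded drift, and its martingale part has quadratic variation at most $C\e$ per unit time. The exponential martingale inequality gives, for all $t,\tau,\vartheta>0$ and also for $t=0$,
\begin{equation}\label{gauss}
\PP\Big(\sup_{t\le t'\le t+\tau}|M^\e_{t'}-M^\e_t|>C\tau+\vartheta\Big)\le2n\exp\Big(-\frac{c\vartheta^2}{\e\tau}\Big).
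\end{equation}

\begin{proposition}\label{tight}
The family $M^\e$ is exponentially tight in $\mathbb C_T$.
\end{proposition}
\begin{proof}
Consider the paths that, for every $i\ge0$, move at most $CT2^{-i}+N2^{-i/4}$ from their initial position on each dyadic interval of length $T2^{-i}$. They form a compact set. By \eqref{gauss}, its complement has probability at most $\sum_i2^{i+1}n\exp(-cN^22^{i/2}/(\e T))$. Since $N$ is arbitrary, the claim follows.
\end{proof}

\section{Auxiliary results}
We begin with two a priori estimates for \eqref{pde}. The first will be used on time intervals of length of order $\e$. The second is uniform on intervals of length of order one.

\begin{lemma}\label{energy}
Fix an integer $s\ge0$, and let $u$ solve \eqref{pde}.
\begin{itemize}
\item[\rm(i)] $\|u(t)\|_{(s)}\le Ce^{Ct/\e}\big(\|g\|_{(s)}+\int_0^t\|r\|_{(s)}\dd\tau\big)$.
\item[\rm(ii)] Suppose that $W=0$ and that, for some $\varrho\in\A$ with $\inf\varrho>0$,
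\[
\fa_x(v,\varrho v)\ge c\cE(v),\qquad|\partial^\alpha_x\fa_x(v,\varrho w)|\le C_\alpha\sqrt{\cE(v)\cE(w)}\qquad(v,w\in\D).
\]
Then {\rm(i)} holds with $e^{Ct}$ in place of $e^{Ct/\e}$.
\end{itemize}
The constants depend only on $s$, $\varrho$ and the bounds on the coefficients.
\end{lemma}
\begin{proof}
In case (i) put $\varrho=1$. For $\delta\in(0,1]$, use on $\HH^s$ the equivalent inner product
\[
(u,v)=\sum_{|\alpha|\le s}\delta^{2|\alpha|}\iint\partial^\alpha u\,\partial^\alpha v\,\varrho\dd\pi\,\omega\dd x,
\]
with norm $\|\cdot\|$, and let $\mathscr D(u)=\sum_{|\alpha|\le s}\delta^{2|\alpha|}\int\cE(\partial^\alpha u)\,\omega\dd x$.

Expand $(Qu,u)$ by Leibniz's rule. The terms in which $\fa_x$ is not differentiated contribute at most $-c\mathscr D(u)+C\|u\|^2$. Every other term pairs $\partial^\alpha u$ with a derivative of lower order, and so carries a spare factor $\delta$. These terms contribute at most $C\delta(\mathscr D(u)+\|u\|^2)$. In case (ii), $\|u\|^2$ is absent from both bounds. We fix $\delta$ so small that $(Qu,u)\le-\frac c2\mathscr D(u)+C\|u\|^2$, where $C=0$ in case (ii).

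Next write $G=Y_0+\frac\e2\sum_{i\ge1}Y_i^2$, where the $Y_i$ are vector fields in $x$ with coefficients in $\cC$. Leibniz's rule and integration by parts give $|(Y_iu,v)+(u,Y_iv)|\le C\|u\|\|v\|$. Hence $(Y_0u,u)\le C\|u\|^2$ and
\[
(Y_i^2u,u)\le-\|Y_iu\|^2+C\|Y_iu\|\|u\|\le C'\|u\|^2 .
\]
Multiplication by $W$ is bounded on $\HH^s$. Therefore
\begin{equation}\label{en}
\frac{\mathrm d}{\mathrm dt}\|u\|^2+\frac c\e\mathscr D(u)\le\frac C\e\|u\|^2+2\|r\|\|u\|,
\end{equation}
with $C$ in place of $C/\e$ in case (ii). Gronwall's inequality finishes the proof.
\end{proof}

Fix $0\le\chi\in C_c^\infty((-1,1)^n)$ whose integer translates sum to one. For $\delta\in(0,1]$ and $z\in\delta\mathbb Z^n$, put $\chi_z(x)=\chi((x-z)/\delta)$. For a function $v(x,y)$, put $v_z^*(y)=\sup_{x\in\operatorname{supp}\chi_z}|v(x,y)|$. For $s>n/2$ we have
\begin{equation}\label{sob}
\Big\|\sum_z\chi_zg_z\Big\|_{(s)}^2\le C_{s,\delta}\sum_z\omega(z)\|g_z\|_2^2,\qquad
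[v]^2:=\sum_z\omega(z)\|v_z^*\|_2^2\le C_{s,\delta}\|v\|_{(s)}^2 .
\end{equation}
The first bound uses the bounded overlap of the supports. The second is Sobolev's inequality on unit cubes, applied for fixed $y$ and then integrated.

Fix $W\in\cC$. By \eqref{fk} there are $0\le m^z_t\in L^2(\pi)$ such that $\mu^W_t(\chi_zg)=\int m^z_tg\dd\pi$ for $g\in L^2(\pi)$. For a family $m=(m^z)$ and $p=1,2$ put
\[
\tn{m}_p^2=\sum_z\omega(z)^{-1}\|m^z\|_p^2 .
\]
By \eqref{fk}, \eqref{sob} and duality, $\tn{m_t}_1\le\tn{m_t}_2<\infty$. Let $F^z_k=e^{k(Q_z+W(z,\cdot))}$, and let $F_k^*m$ denote the family $((F^z_k)^*m^z)_z$, with adjoints taken in $L^2(\pi)$.

\begin{lemma}[Freezing]\label{freeze}
For all $k\in\mathbb N$ and $t\ge0$,
\[
\tn{m_{t+k\e}-F_k^*m_t}_2\le(C_k\delta+C_{k,\delta}\,\e)\,\tn{m_t}_2,
\]
where $C_k$ does not depend on $\delta$, and neither constant depends on $t$.
\end{lemma}
\begin{proof}
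Take a finitely supported family $(g_z)$ with $\sum_z\omega(z)\|g_z\|_2^2\le1$, and let $g=\sum_z\chi_zg_z$. Since $\mu^W_{t+k\e}(g)=\mu^W_t(P^W_{k\e}g)$,
\[
\sum_z\int\big(m^z_{t+k\e}-(F^z_k)^*m^z_t\big)g_z\dd\pi=\mu^W_t(v+w),
\]
where
\[
v(x,\cdot)=P^W_{k\e}g(x,\cdot)-F^x_kg(x,\cdot),\qquad w(x,\cdot)=\sum_z\chi_z(x)(F^x_k-F^z_k)g_z .
\]
As $\mu_t^W$ is a positive measure and $|v|\le\sum_z\chi_zv_z^*$, we have $|\mu^W_t(v)|\le[v]\,\tn{m_t}_2$, and likewise for $w$.

Fix $s>n/2+1$. The function $(t,x)\mapsto F^x_{t/\e}g(x,\cdot)$ solves \eqref{pde} with $G=0$ and $r=0$. By Lemma \ref{energy}(i) and \eqref{sob}, its $\HH^{s+2}$-norm is at most $C_{k,\delta}$ for $t\le k\e$. Its difference with $P^W_tg$ therefore solves \eqref{pde} with zero initial value and a source of $\HH^s$-norm at most $C_{k,\delta}$. Hence $\|v\|_{(s)}\le C_{k,\delta}\,\e$, and \eqref{sob} gives $[v]\le C_{k,\delta}\,\e$.

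Now apply Lemma \ref{energy}(i) with $G=0$ to the initial value $g_z$, after translating $z$ to the origin. Translation does not affect the constants. Sobolev's inequality yields
\[
\Big\|\sup_{x\in z+[-1,1]^n}|\nabla_xF^x_kg_z|\Big\|_2\le C_k\|g_z\|_2 .
\]
On the support of $\chi_z$, the function $|(F^x_k-F^z_k)g_z|$ is at most $\sqrt n\,\delta$ times this supremum. By bounded overlap, $[w]\le C_k\delta$. The lemma follows by duality.
\end{proof}

We turn to the frozen dynamics. Let $\lambda_x(V)=\lim_{t\to\infty}t^{-1}\log\|e^{t(Q_x+V)}\|$, where $\|\cdot\|$ is now the operator norm on $L^2(\pi)$. For $f\in\D$ put
\[
\fq_x(f)=\int\big|A^{1/2}Df-\tfrac12fA^{-1/2}\beta\big|^2\dd\pi+\frac12\int\big(f\sqrt q-f'\sqrt{q'}\big)^2\dd\fm .
\]
By (A.2), $\fq_x(f)\ge c\cE(f)-C\|f\|_2^2$ and $\fq_x(f)+|\nabla_x\fq_x(f)|\le C\|f\|_\D^2$. The next lemma does not use (A.4).

\begin{lemma}\label{dv}
Let $\nu=f^2\pi$ be a probability measure with $f\ge0$, and let $\Delta=|x-x'|\wedge1$.
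\begin{itemize}
\item[\rm(i)] If $f\in\D$, then $J_x(\nu)\le\fq_x(f)$.
\item[\rm(ii)] $\Lambda_x\le\lambda_x$, and $J_x(\nu)\ge c\cE(f)-C$.
\item[\rm(iii)] $J_{x'}(\nu)\le J_x(\nu)+C\Delta(1+J_x(\nu))$, and $|\Lambda_x(V)-\Lambda_{x'}(V)|\le C\Delta(1+\|V\|_\infty)$.
\item[\rm(iv)] $H^*\ge0$, and there is a constant $K$ such that, for all $p$ and $v$,
\[
p\cdot v-H(x',p)\le H^*(x,v)+K\Delta(1+|p|)\big(1+H^*(x,v)\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $f$ and $v$ be bounded elements of $\D$, and $u=e^v$. The two integrands of $\fa_x(u,f^2/u)$ are
\[
\langle2ADf-f\beta,fDv\rangle-f^2\langle ADv,Dv\rangle,\qquad \tfrac12\big[f^2q(1-e^{dv})+f'^2q'(1-e^{-dv})\big].
\]
Maximizing over $Dv$ and $dv$ shows that they are at most the integrands of $\fq_x(f)$. For any $u_0$ with $\log u_0$ bounded, $u_t=e^{tQ_x}u_0$ thus satisfies
$-\frac{\mathrm d}{\mathrm dt}\int f^2\log u_t\dd\pi=\fa_x(u_t,f^2/u_t)\le\fq_x(f)$. Integrate in $t$. General $f$ follow by truncation.

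(ii) By the definition of $J_x$,
\begin{equation}\label{step}
\nu(\log e^{tQ_x}u)\ge\nu(\log u)-tJ_x(\nu).
\end{equation}
Iterating this in Trotter's formula shows that $h_t=t^{-1}\log e^{t(Q_x+V)}1$ satisfies $\nu(h_t)\ge\nu(V)-J_x(\nu)$. But $h_t\le\|V\|_\infty$, and $\pi(h_t>\lambda_x(V)+\eta)\to0$ for each $\eta>0$ by Chebyshev's inequality. As $\nu\ll\pi$, we obtain $\Lambda_x\le\lambda_x$. By \eqref{basic},
\begin{equation}\label{num}
\lambda_x(V)\le\sup_{\|g\|_2=1}\Big\{\int Vg^2\dd\pi-c\cE(g)\Big\}+C .
\end{equation}
Now use $J_x(\nu)\ge\sup_V\{\nu(V)-\lambda_x(V)\}$ and apply the Fenchel--Moreau theorem to $\rho\mapsto\cE(\sqrt\rho)$.

(iii) Write $J[Q]$ for the functional of a generator $Q$. Then $J[\theta Q]=\theta J[Q]$ for $\theta>0$. For two closed sectorial forms with a common dense domain, the Trotter products converge strongly to the semigroup of the form sum \cite[Addendum]{Kato}. Hence \eqref{step} gives $J[Q+\tilde Q]\le J[Q]+J[\tilde Q]$.

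Let $x\ne x'$, $\theta=C_1\Delta$ and $\tilde Q=Q_{x'}+\theta^{-1}(Q_{x'}-Q_x)$. The generator depends linearly on $(A,\beta,q)$. For $C_1$ large, the coefficients of $\tilde Q$ therefore obey the bounds of order zero in (A.2), including positivity, uniformly in $x$ and $x'$. By (i) and (ii), $J[\tilde Q](\nu)\le C(1+J_x(\nu))$. Since $(1+\theta)Q_{x'}=Q_x+\theta\tilde Q$, the first claim follows. It implies
\begin{equation}\label{scale}
\Lambda_{x'}(V)\ge(1+\theta)\Lambda_x\Big(\frac V{1+\theta}\Big)-\theta\qquad\text{for all }\theta\ge C\Delta .
\end{equation}
The second claim follows, because $\Lambda_x$ is $1$-Lipschitz and $-C\le\Lambda_x(0)\le0$.

(iv) We have $H^*(x,v)\ge-\Lambda_x(0)\ge0$. Take $\theta=C_2\Delta(1+|p|)$ with $C_2$ large. Then $|p\cdot b(x,y)-p\cdot b(x',y)|\le\theta$ and $|\sigma(x,y)^{\rm T}p-\sigma(x',y)^{\rm T}p|\le\theta$. By Young's inequality, $V_{x',p}\ge(1+\theta)V_{x,p/(1+\theta)}-2\theta$. So \eqref{scale} gives $H(x',p)\ge(1+\theta)H(x,p/(1+\theta))-3\theta$, and therefore $p\cdot v-H(x',p)\le(1+\theta)H^*(x,v)+3\theta$.
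\end{proof}

In particular $H$ is continuous, and Lipschitz when $p$ ranges over a bounded set. Assumption (A.4) enters the proof only through the following lemma. Let $\A_+=\{f\in\A:\inf f>0,\ \|f\|_2=1\}$.

\begin{lemma}\label{frozen}
Fix $\kappa,\eta,R>0$. Let $\|V\|_\infty\le\kappa$ and $F_t=e^{t(Q_x+V)}$. There are $N=N(\kappa)$ and $k_0=k_0(\kappa,\eta,R)$, independent of $x$ and $V$, such that for all integers $k\ge k_0$:
\begin{itemize}
\item[\rm(i)] $e^{k\Lambda_x(V)}\le\|F_k\|\le e^{k(\Lambda_x(V)+\eta)}$.
\item[\rm(ii)] Under {\rm(R)}, $\Lambda_x(V)=\sup_{f\in\A_+}\{\int Vf^2\dd\pi-\fq_x(f)\}$.
\item[\rm(iii)] Under {\rm(L)}, every $0\le m\in L^2(\pi)$ satisfies
\begin{equation}\label{one}
\|F_1^*m\|_1\ge e^{-\kappa}\|m\|_1,\qquad\|F_1^*m\|_2\le N\|m\|_1+\tfrac14e^{-\kappa}\|m\|_2 .
\end{equation}
If also $\|m\|_2\le R\|m\|_1$, then
\begin{equation}\label{many}
\|F_k^*m\|_1\ge e^{-\eta k}\|F_k\|\,\|m\|_1 .
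\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Assume (R). Then $Q_x$ is self-adjoint on $L^2(e^{-U_x}\pi)$, and its Dirichlet form at $fe^{U_x/2}$ equals $\fq_x(f)$. Hence $\lambda_x(V)=\sup_{\|f\|_2=1}\{\int Vf^2\dd\pi-\fq_x(f)\}$, and $e^{k\lambda_x(V)}\le\|F_k\|\le e^{\|U_x\|_\infty+k\lambda_x(V)}$. The supremum may be restricted to $\A$ by density. It may then be restricted to $\A_+$, since $\fq_x(\sqrt{f^2+\gamma^2})\le\fq_x(f)+\gamma^2\fq_x(1)$ by the Cauchy--Schwarz inequality. Lemma \ref{dv}(i),(ii) give $\lambda_x=\Lambda_x$. This proves (i) and (ii). From now on assume (L), and drop $x$ from the notation.

\emph{Step 1: proof of \eqref{one}.} Let $g\ge0$ with $\|g\|_2\le1$, and $\zeta_t=(F_tg-N_0e^{\kappa t})^+$. By \eqref{basic},
\[
\frac{\mathrm d}{\mathrm dt}\|\zeta_t\|_2^2\le-c\|\zeta_t\|_\D^2+C\|\zeta_t\|_2^2 .
\]
For $t\le1$ we have $\pi(\zeta_t>0)\le C/N_0^2$. By uniform integrability, $\|\zeta_t\|_2^2\le o(1)\|\zeta_t\|_\D^2$ as $N_0\to\infty$. For large $N_0$ and $N=N_0e^\kappa$ we conclude that
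\begin{equation}\label{tail}
F_1g\le N+\zeta_1,\qquad\|\zeta_1\|_2\le\tfrac14e^{-\kappa}.
\end{equation}
Integrating against $m$ gives the second part of \eqref{one}. The first part follows from $F_11\ge e^{-\kappa}$.

\emph{Step 2: proof of \eqref{many}.} Let $g_t=F_t1$, so that $|\log g_t-\log g_{t'}|\le\kappa|t-t'|$. Apply $F_k$ to \eqref{tail}. Also multiply \eqref{tail}, for $g=g_k/\|g_k\|_2$, by $g_{k+1}$ and integrate. This gives
\[
\|F_{k+1}\|\le N\|g_k\|_2+\tfrac14e^{-\kappa}\|F_k\|,\qquad
\|g_{k+1}\|_2^2\le\|g_k\|_2\big(N\|g_{k+1}\|_1+\tfrac14e^{-\kappa}\|g_{k+1}\|_2\big).
\]
As $\|g_k\|_2\le e^\kappa\|g_{k+1}\|_2$, it follows that
\begin{equation}\label{comparable}
\|F_k\|\le C\|g_k\|_2\le C'\|g_k\|_1\qquad(k\ge1).
\end{equation}
By the Paley--Zygmund inequality, $\pi(g_k\ge c\|F_k\|)\ge c$.

Next, with $v=\log g_t$,
\[
-\fa(g_t,1/g_t)=\int\langle ADv+\beta,Dv\rangle\dd\pi+\frac12\int\big[q(e^{dv}-1)+q'(e^{-dv}-1)\big]\dd\fm\ge c\cE(v)-C,
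\]
because the bracket is at least $c(dv)^2+(q-q')dv$. Thus $\frac{\mathrm d}{\mathrm dt}\int\log g_t\dd\pi\ge c\cE(\log g_t)-C$, and so $\int_0^k\cE(\log g_t)\dd t\le Ck$. Choose $t\in[k-\sqrt k,k]$ with $\cE(\log g_t)\le C\sqrt k$. The Poincar\'e inequality and $|\log g_k-\log g_t|\le\kappa\sqrt k$ yield $\mathrm{Var}_\pi(\log g_k)\le Ck$.

Together with the Paley--Zygmund bound, this shows that the mean of $\log g_k$ is at least $\log\|F_k\|-C\sqrt k$. So the set where $g_k<e^{-\eta k/2}\|F_k\|$ has measure at most $C_\eta/k$ for large $k$. By the Cauchy--Schwarz inequality, it carries at most a fraction $R\sqrt{C_\eta/k}$ of $\|m\|_1$. Since $\|F_k^*m\|_1=\int mg_k\dd\pi$, we get \eqref{many}.

By \eqref{one}, for $R$ large the cone $\{m\ge0:\|m\|_2\le R\|m\|_1\}$ is invariant under $F_1^*$, and it contains $1$. Iterating \eqref{many} gives $e^{k\lambda(V)}\ge e^{-\eta k}\|F_k\|$. Also $e^{k\lambda(V)}\le\|F_k\|$. In view of Lemma \ref{dv}(ii), it remains to show that $\lambda\le\Lambda$.

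\emph{Step 3: $\lambda\le\Lambda$.} By \eqref{comparable}, $\lambda(V)=\lim k^{-1}\log\|g_k\|_2$. By Trotter's formula and H\"older's inequality, $\lambda$ is convex on $L^\infty(\pi)$. It is monotone and commutes with the addition of constants. So it has a subgradient $\nu$ at $V$, which is a finitely additive probability, and
\[
\nu(\tilde V)-\lambda(\tilde V)\le\gamma:=\nu(V)-\lambda(V)\qquad\text{for all }\tilde V\in L^\infty(\pi).
\]
Take $\tilde V=l\mathbf 1_E$ with $l>0$. By \eqref{num} and uniform integrability, $\limsup_{\pi(E)\to0}\nu(E)\le(\gamma+C)/l$. Hence $\nu$ is a measure and $\nu\ll\pi$.

Let $\log u$ be bounded. Put $u_t=\tau^{-1}\int_t^{t+\tau}e^{t'Q}u\dd t'$ and $V_t=-Qu_t/u_t\in L^\infty(\pi)$. The semigroup of $Q+V_t$ fixes $u_t$, which is bounded away from $0$ and $\infty$. So $\lambda(V_t)=0$ by \eqref{comparable}, and $\nu(V_t)\le\gamma$. Integration gives $\nu(\log(u_0/u_t))\le t\gamma$. Letting $\tau\to0$, we find $J(\nu)\le\gamma$. Therefore $\lambda(V)\le\nu(V)-J(\nu)\le\Lambda(V)$.
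\end{proof}

\section{Upper bound}
We first bound Feynman--Kac functionals of the coupled process.

\begin{lemma}\label{fkup}
If $W\in\cC$ and $\Lambda_x(W(x,\cdot))\le0$ for all $x$, then $\limsup_{\e\to0}\e\log\mu^W_T(1)\le0$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. By Lemma \ref{frozen}(i) there is $k$ with $\|F^z_k\|\le e^{\eta k}$ for all $z$. Take $\delta$ small, and then $\e$ small. Lemma \ref{freeze} gives $\tn{m_{t+k\e}}_2\le e^{2\eta k}\tn{m_t}_2$. Since $m^z_0=\chi_z(x_0)\rho_0$ and $\sum_z\omega(z)<\infty$, for $t\in k\e\mathbb N$ we obtain
\[
\mu^W_t(1)=\sum_z\|m^z_t\|_1\le C_\delta\tn{m_t}_2\le C'_\delta\,e^{2\eta t/\e}.
\]
A last interval of length less than $k\e$ changes the mass by a factor of at most $e^{k\|W\|_\infty}$. Let $\e\to0$ and then $\eta\to0$.
\end{proof}

For $\psi\in C_b^\infty(\R\times\R^n)$, define a bounded continuous function on $\mathbb C_T$ by
\[
Y^\psi(\xi)=\psi(T,\xi_T)-\psi(0,x_0)-\int_0^T\big[\partial_t\psi(t,\xi_t)+H(\xi_t,\nabla\psi(t,\xi_t))\big]\dd t .
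\]

\begin{lemma}\label{conj}
For every such $\psi$ and every $\eta>0$, there are a system satisfying {\rm(A.1)--(A.4)} and a potential $W\in\cC$ for it, with $|\Lambda_x(W(x,\cdot))|\le\eta$ for all $x$, whose functional $\hat\mu^W_T$ from \eqref{fk} satisfies
\[
\big|\e\log\E e^{Y^\psi(M^\e)/\e}-\e\log\hat\mu^W_T(1)\big|\le\eta T+C\e .
\]
\end{lemma}
\begin{proof}
Append time to the slow variable, so that $\psi$ is a function of $x$. Put $V_\psi(x,y)=V_{x,\nabla\psi(x)}(y)$. The integrand in $Y^\psi$ becomes $\Lambda_x(V_\psi(x,\cdot))$. This is bounded and Lipschitz by Lemma \ref{dv}(iii), so it lies within $\eta$ of some $\ell\in C_b^\infty$. Let $W=V_\psi-\ell$, and let the new system have drift $b+a\nabla\psi$. Its slow generator $\hat G$ satisfies
\[
e^{-\psi/\e}G(e^{\psi/\e}u)=\hat Gu+\big(\e^{-1}V_\psi+\tfrac12a:\nabla^2\psi\big)u .
\]
Uniqueness in Lemma \ref{wp} and \eqref{fk} now give
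\[
\E\exp\Big(\frac1\e\Big[\psi(M^\e_T)-\psi(M_0^\e)-\int_0^T\ell(M^\e_t)\dd t\Big]\Big)=\hat\mu_T^{\,W+\frac\e2a:\nabla^2\psi}(1),
\]
which implies the claim.
\end{proof}

\begin{proposition}\label{upper}
Every limit point $\hat S$ satisfies $\max(Y^\psi-\hat S)\le0$ for all $\psi$, and $\hat S\ge S_T$.
\end{proposition}
\begin{proof}
The first claim follows from Theorem \ref{puh}, Lemma \ref{conj}, and Lemma \ref{fkup} applied to $W-\eta$. Let $\hat S(\varphi)<\infty$. Choose $\psi(t,x)=p_t\cdot x$ near the graph of $\varphi$, with $p$ smooth. Then
\[
p_T\cdot\varphi_T-p_0\cdot x_0-\int_0^T\dot p_t\cdot\varphi_t\dd t\le\hat S(\varphi)+\int_0^TH(\varphi_t,p_t)\dd t .
\]
As $H(x,p)\le C(1+|p|^2)$, the left side is a bounded linear functional of $p\in L^2$. So $\varphi$ is absolutely continuous with $\dot\varphi\in L^2$, and $\int_0^T[p_t\cdot\dot\varphi_t-H(\varphi_t,p_t)]\dd t\le\hat S(\varphi)$. By dominated convergence this holds for all bounded measurable $p$. Enumerate $\mathbb Q^n$, and let $p_t$ maximize the integrand among the first $k$ vectors. Monotone convergence gives $S_T(\varphi)\le\hat S(\varphi)$.
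\end{proof}

\section{Lower bound}
The main task is to prove the counterpart of Lemma \ref{fkup}.

\begin{lemma}\label{fklow}
If $W\in\cC$ and $\Lambda_x(W(x,\cdot))\ge0$ for all $x$, then $\liminf_{\e\to0}\e\log\mu^W_T(1)\ge0$.
\end{lemma}

\begin{proof}[Proof under {\rm(L)}]
Let $\kappa=\|W\|_\infty$, let $N$ be as in \eqref{one}, and put $R=\max(\|\rho_0\|_2,4e^\kappa N)$. Fix $\eta>0$. Choose $k\ge k_0(\kappa,\eta,2R)$ with $e^{-\eta k}\le\frac14$. Given $\gamma>0$, take $\delta$ and then $\e$ so small that the factor in Lemma \ref{freeze} is at most $\gamma$ for both block lengths $1$ and $k$.

We claim that $\tn{m_t}_2\le R\tn{m_t}_1$ for all $t\in\e\mathbb N$. This holds at $t=0$. If it holds at $t$, then \eqref{one} gives
\[
\tn{m_{t+\e}}_2\le(\tfrac12e^{-\kappa}+\gamma)R\,\tn{m_t}_1,\qquad\tn{m_{t+\e}}_1\ge(e^{-\kappa}-\gamma R)\,\tn{m_t}_1 .
\]
So it holds at $t+\e$, provided $\gamma$ is small.

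At these times, the indices $z$ with $\|m^z_t\|_2>2R\|m^z_t\|_1$ carry at most a quarter of $\tn{m_t}_1^2$. To the other indices we apply \eqref{many}, where $\|F^z_k\|\ge1$ by Lemma \ref{frozen}(i). For small $\gamma$,
\[
\tn{m_{t+k\e}}_1\ge(\tfrac12e^{-2\eta k}-\gamma R)\,\tn{m_t}_1\ge e^{-3\eta k}\tn{m_t}_1 .
\]
Let $t$ be the last multiple of $k\e$ in $[0,T]$. Then $ce^{-3\eta T/\e}\le\tn{m_t}_1\le C\mu^W_t(\omega^{-1/2})$. For every $l>0$,
\[
\mu^W_t(\omega^{-1/2})\le C_l\,\mu^W_t(1)+e^{\kappa T/\e}\,\E\big[\omega^{-1/2}(M^\e_t);\,|M^\e_t|>l\big].
\]
Since $\omega^{-1/2}$ grows polynomially, \eqref{gauss} shows that the last term is $o(e^{-3\eta T/\e})$ for large $l$. Finally $\mu^W_T(1)\ge e^{-k\kappa}\mu^W_t(1)$, and $\eta$ is arbitrary.
\end{proof}

Under (R) the bounds \eqref{one} and \eqref{many} may fail, so errors made in successive blocks need not be repaired. We compare instead with a background whose equilibrium does not depend on $x$, for which Lemma \ref{energy}(ii) prevents errors from accumulating. For $f\in\A_+$, let $\tilde Q_x$ have the coefficients
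\[
A,\qquad\tilde\beta=2ADf/f,\qquad\tilde q=\sqrt{qq'}\,f'/f .
\]
These satisfy (A.2), and the corresponding form satisfies
\begin{equation}\label{flat}
\tilde\cE_x(v,w):=\tilde\fa_x(v,f^2w)=\int f^2\langle ADv,Dw\rangle\dd\pi+\frac12\int dv\,dw\,ff'\sqrt{qq'}\dd\fm .
\end{equation}
So $\tilde Q_x$ is self-adjoint on $L^2(f^2\pi)$, and Lemma \ref{energy}(ii) applies with $\varrho=f^2$. With $h(\theta)=\theta\log\theta-\theta+1$, the cost of this tilt is
\[
c_f(x,y)=\tfrac14|A^{-1/2}(\tilde\beta-\beta)|^2+\int q\,h(\tilde q/q)\,j(y,\mathrm dy').
\]
The integrand is a quadratic form in $(q-q',df)$ whose coefficients are smooth functions of $q,q',f,f'$. Hence $c_f\in\cC$. The identity $\theta_1^2h(\theta_2/\theta_1)+\theta_2^2h(\theta_1/\theta_2)=(\theta_1-\theta_2)^2$, with $\theta_1=f\sqrt q$ and $\theta_2=f'\sqrt{q'}$, shows that $\int c_ff^2\dd\pi=\fq_x(f)$. We consider the linear equation
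\begin{equation}\label{tilted}
\partial_tw=\e^{-1}\tilde Qw+Gw+W-c_f .
\end{equation}

\begin{lemma}\label{compare}
Let $u=P^W_tg$, where $g\in\HH^\infty$ and $\log g$ is bounded. Let $w$ solve \eqref{tilted}, with $w(0)$ bounded and $w(0)\le\e\log g$. Then $w(t)\le\e\log u(t)$ for all $t$.
\end{lemma}
\begin{proof}
Put $v=\log u$, and let $0\le\zeta\in\D$ be bounded. The two integrands of $\fa_x(u,\zeta f^2/u)$ are
\[
f^2\langle ADv,D\zeta\rangle+\zeta f^2\langle\tilde\beta-\beta-ADv,Dv\rangle,\qquad
\tfrac12\big[\zeta f^2q(1-e^{dv})+\zeta'f'^2q'(1-e^{-dv})\big].
\]
Complete the square in the first. In the second use Young's inequality $q(1-e^\theta)\le-\tilde q\theta+qh(\tilde q/q)$ and the symmetry of $f^2\tilde q$. This gives
\begin{equation}\label{young}
\fa_x(u,\zeta f^2/u)\le\tilde\cE_x(v,\zeta)+\int\zeta c_ff^2\dd\pi .
\end{equation}
The function $z=w/\e-v$ is bounded on bounded time intervals. By Lemma \ref{wp}, both equations hold almost everywhere. Since $Gu/u=Gv+\frac\e2|\sigma^{\rm T}\nabla v|^2\ge Gv$,
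\[
\partial_tz\le\e^{-1}\big[\tilde Q(w/\e)-Qu/u-c_f\big]+Gz .
\]
Multiply by $z^+$ and integrate against $f^2\dd\pi\,\omega\dd x$. By \eqref{young} with $\zeta=z^+$, the bracket contributes at most $-\int\tilde\cE_x(z,z^+)\,\omega\dd x\le0$.

For the last term, note that $\nabla z$ is square integrable and $\nabla^2z$ is integrable. For the vector fields $Y_i$ from the proof of Lemma \ref{energy}, integration by parts gives
\[
\int z^+Y_i^2z\,\omega\dd x\le\int\big(-|Y_iz^+|^2+Cz^+|Y_iz^+|\big)\omega\dd x,\qquad\int z^+Y_0z\,\omega\dd x\le C\int(z^+)^2\omega\dd x .
\]
Consequently
\begin{equation}\label{Gplus}
\int z^+Gz\,\omega\dd x\le C\int(z^+)^2\omega\dd x .
\end{equation}
Gronwall's inequality shows that $z^+=0$ almost everywhere. By continuity in $x$, this holds for all $x$ outside a null set of $y$.
\end{proof}

The next lemma averages \eqref{tilted} using ergodicity alone. Let $\Pi g(x)=\int g(x,y)f^2(y)\,\pi(\mathrm dy)$, and let $\Phi_t$ be the flow of the vector field $\Pi b$. We write $g^\e\rightharpoonup g$ if $(g^\e)$ is bounded in every $\HH^s$ and converges weakly in $\HH^0$. It then converges weakly in every $\HH^s$.

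\begin{lemma}\label{average}
Let $w^\e$ solve \eqref{tilted}, with $w^\e(0)\rightharpoonup g$, where $g$ depends on $x$ only. Then for every $t>0$,
\[
w^\e(t)\rightharpoonup g(\Phi_tx)+\int_0^t\Pi(W-c_f)(\Phi_\tau x)\dd\tau .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{energy}(ii), $w^\e$ is bounded in every $\HH^s$, uniformly in $\e$ and on bounded time intervals. Duhamel's formula gives, for fixed $k$ and small $\e$,
\[
w^\e(t)=e^{k\tilde Q}w^\e(t-k\e)+O(k\e)\qquad\text{in }\HH^0 .
\]
The operator $\tilde Q$ is self-adjoint and nonpositive on $L^2(\omega\dd x\otimes f^2\pi)$. By \eqref{flat} and ergodicity, $\Pi$ is the orthogonal projection onto its kernel. So $e^{k\tilde Q}\phi\to0$ as $k\to\infty$ whenever $\Pi\phi=0$. Pair the last display with such a $\phi$, and let $\e\to0$ and then $k\to\infty$. With $\bar w^\e=\Pi w^\e$, we obtain $w^\e(t)-\bar w^\e(t)\rightharpoonup0$ for every $t>0$.

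Since $\Pi\tilde Q=0$,
\[
\partial_t\bar w^\e=\Pi b\cdot\nabla\bar w^\e+\Pi(W-c_f)+r^\e,\qquad r^\e=\Pi\big[b\cdot\nabla(w^\e-\bar w^\e)+\tfrac\e2a:\nabla^2w^\e\big].
\]
By Sobolev's inequality, $r^\e$ is locally bounded, uniformly in $\e$. The map $v\mapsto\Pi[b\cdot\nabla v](x)$ is a bounded functional on $\HH^s$ for large $s$. So $r^\e(t,x)\to0$ for \emph{every} $x$ and every $t>0$. Integrating along $\Phi$ and using dominated convergence shows that $\bar w^\e(t)$ converges pointwise to the asserted limit. With the uniform bounds, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fklow} under {\rm(R)}]
Fix $\eta\in(0,1)$ and $l\in\mathbb N$, and let $t_i=iT/l$. We construct a path $\xi$ with $\xi_0=x_0$ recursively. Given $\xi_{t_i}$, use Lemma \ref{frozen}(ii) to choose $f_i\in\A_+$ such that
\[
\gamma_i(x):=\int W(x,\cdot)f_i^2\dd\pi-\fq_x(f_i)
\]
is at least $-\eta$ at $x=\xi_{t_i}$. On $[t_i,t_{i+1}]$, let $\xi$ solve $\dot\xi=\int b(\xi,\cdot)f_i^2\dd\pi$. The choice of $f_i$ bounds $\fq_{\xi_{t_i}}(f_i)$, and hence $\|f_i\|_\D$, independently of $i$ and $l$. So the $\gamma_i$ are uniformly Lipschitz. As $|\dot\xi|\le C$, for large $l$ we have $\gamma_i(\xi_t)\ge-2\eta$ on $[t_i,t_{i+1}]$.

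Put $w^\e_l=0$. For $i=l-1,\dots,0$, let $w^\e_i$ be the solution at time $T/l$ of \eqref{tilted} with $f=f_i$ and initial value $w^\e_{i+1}$. By Lemma \ref{compare}, $w^\e_i\le\e\log P^W_{T-t_i}1$. By Lemma \ref{average}, $w^\e_0\rightharpoonup w_0$, where $w_0$ depends on $x$ only and
\[
w_0(x_0)=\sum_i\int_{t_i}^{t_{i+1}}\gamma_i(\xi_t)\dd t\ge-2\eta T .
\]
Now \eqref{fk} and Jensen's inequality give $\e\log\mu^W_T(1)\ge\int w^\e_0(x_0,\cdot)\rho_0\dd\pi\to w_0(x_0)$.
\end{proof}

It remains to pass from exponential functionals to a prescribed path. The following argument needs neither ellipticity of $a$ nor differentiability of $H$.

\begin{proposition}\label{lower}
Every limit point $\hat S$ satisfies $\hat S\le S_T$.
\end{proposition}
\begin{proof}
Combine Theorem \ref{puh}, Lemma \ref{conj}, and Lemma \ref{fklow} applied to $W+\eta$. Together with Proposition \ref{upper}, they give
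\begin{equation}\label{max}
\max_{\xi\in\mathbb C_T}\{Y^\psi(\xi)-\hat S(\xi)\}=0
\end{equation}
for all $\psi\in C_b^\infty$. Let $S_T(\varphi)<\infty$ and $\ell_t=H^*(\varphi_t,\dot\varphi_t)\ge0$. With $K$ from Lemma \ref{dv}(iv) and $N\ge1$, put
\[
\vartheta(z)=\frac{|z|^2}{1+|z|^2},\qquad N_t=N\exp\Big(-(3K+1)\int_0^t(1+\ell_\tau)\dd\tau\Big),\qquad\psi(t,x)=-N_t\,\vartheta(x-\varphi_t).
\]
Approximating $N_\cdot$ and $\varphi$ by smooth functions in $W^{1,1}(0,T)$ approximates $Y^\psi$ uniformly on $\mathbb C_T$. So \eqref{max} holds for this $\psi$ as well. Let $\xi=\xi^N$ be a maximizer, and write
\[
E_t=N_t\,\vartheta(\xi_t-\varphi_t),\qquad p_t=\nabla\psi(t,\xi_t),\qquad\Delta_t=|\xi_t-\varphi_t|\wedge1 .
\]
We have $|z||\nabla\vartheta(z)|\le2\vartheta(z)$ and $(|z|\wedge1)^2\le2\vartheta(z)$. Hence $\Delta_t(1+|p_t|)\le3E_t+1/(2N_t)$. By Lemma \ref{dv}(iv),
\begin{align*}
0\le\hat S(\xi^N)=Y^\psi(\xi^N)&=-E_T+\int_0^T\big[p_t\cdot\dot\varphi_t-H(\xi_t,p_t)-(3K+1)(1+\ell_t)E_t\big]\dd t\\
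&\le S_T(\varphi)+\frac{C_\varphi}N-\int_0^TE_t\dd t .
\end{align*}
Thus the $\xi^N$ lie in a compact level set of $\hat S$, and $\int_0^T\vartheta(\xi^N_t-\varphi_t)\dd t\to0$ as $N\to\infty$. So $\xi^N\to\varphi$ uniformly. Lower semicontinuity gives $\hat S(\varphi)\le S_T(\varphi)$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{wp}]
Functions in the stated class are continuous in $\HH^s$ and satisfy the energy identity used in Lemma \ref{energy}. That lemma gives uniqueness.

For existence, add $\gamma\sum_i\partial_i^2$ to $G$, with $\gamma>0$. The equation is then governed by a bounded, quasi-coercive form on $\mathsf V=H^0(\D)\cap\HH^1$. By Lions's theorem \cite{LM}, for initial values in $\HH^0$ and sources in $L^2(0,T;\mathsf V^*)$ it has a unique solution in $L^2(0,T;\mathsf V)\cap H^1(0,T;\mathsf V^*)$, which depends continuously on the data. A difference quotient of the solution in $x$ solves the same equation, with a source that stays bounded in $L^2(0,T;\mathsf V^*)$. By induction, all $x$-derivatives have the same regularity as the solution. Estimate \eqref{en} holds uniformly in $\gamma\le1$, since the added term is a sum of squares of vector fields. A weak limit as $\gamma\to0$ solves \eqref{pde}.

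By \eqref{split}, $\partial_tu-\e^{-1}Q^0u\in L^2(0,T;\HH^0)$, and $Q^0$ is self-adjoint and nonpositive on $\HH^0$. The spectral theorem gives $\partial_tu,\,Q^0u\in L^2(t_0,T;\HH^0)$ for every $t_0>0$. Finally, let $g,r\ge0$. Multiply the equation for $z=-u$ by $z^+$ and use \eqref{basic} and the integration by parts \eqref{Gplus}. Gronwall's inequality gives $z^+=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{process}]
The stated properties determine the finite-dimensional distributions, so only existence needs proof. We omit $\e$. Fix $s>n/2$ and a compact metric topology that generates the $\sigma$-algebra of $\St$. The algebraic tensor product $\mathscr T=C_c^\infty(\R^n)\otimes C(\St)$ is dense in $\HH^s$ and in $C_0(\R^n\times\St)$. By Lemma \ref{energy}, $P_t$ extends to a strongly continuous semigroup on $\HH^s$.

\emph{Kernels.} Fix $t$. Take a countable, uniformly dense $\mathbb Q$-subspace of $\mathscr T$ that contains cutoffs $0\le\phi_i\le1$ with $\phi_i\to1$ in $\HH^s$. For all $y$ outside a null set and all $x$, the map $g\mapsto P_tg(x,y)$ is linear and of norm at most one on this subspace, and $P_t\phi_i(x,y)\to1$ along a subsequence. It is therefore given by a probability measure $p_t((x,y),\cdot)$. For the exceptional $y$ use point masses. For each $g\in\mathscr T$, we then have $p_tg=P_tg$ outside a null set of $y$.

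\emph{The process.} Call a probability measure $\mu$ on $\R^n\times\St$ regular if $|\mu(g)|\le C\|g\|_{(s)}$ on $\mathscr T$. By approximation this bound extends to finite sums $\sum_z\chi_zg_z$ with $g_z$ bounded and measurable, where $\delta=1$. Using $|g|\le\sum_z\chi_zg^*_z$, monotone convergence and \eqref{sob}, we get $\mu(|g|)\le C'\|g\|_{(s)}$ for all $g\in\HH^s$. In particular the $\St$-marginal of $\mu$ is absolutely continuous.

If $\mu$ is regular, then so is $\mu p_t$. By density, $p_tg=P_tg$ holds $\mu$-a.e.\ for each $g\in\HH^s$. So the Chapman--Kolmogorov equations hold $\mu$-a.e. The initial law $\delta_{x_0}\otimes\rho_0\pi$ is regular. Kolmogorov's extension theorem yields a Markov process $Z$ with the stated conditional expectations, even for $g\in\HH^s$. For $g\in\cC$ and bounded $t$,
\[
\E\big(g(Z_{t+\tau})-g(Z_t)\big)^2\le C\|P_\tau g^2-2gP_\tau g+g^2\|_{(s)}\to0\qquad(\tau\to0).
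\]
Thus $Z$ is stochastically continuous and has a progressively measurable modification.

\emph{Its properties.} For $g$ as in the statement, Duhamel's formula gives $P_tg-g=\int_0^tP_\tau(\e^{-1}Q+G)g\dd\tau$. This is the martingale property. Apply it to the translates of $\vartheta$ and $\vartheta^2$, where $\vartheta(x)=|x|^2/(1+|x|^2)$. Since $|G\vartheta|\le C$ and $|G\vartheta^2|\le C\vartheta$, we get $\E\vartheta(M_{t+\tau}-M_t)^2\le C\tau^2$. Kolmogorov's criterion gives a continuous modification of $M$. Finally, expand the exponential in \eqref{fk} and use the Markov property. The result is the Dyson series of $P^W_tg$, which converges in $\HH^s$, integrated against the initial law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Let $\St=\{0,1,\dots\}$, $\pi(k)=2^{-k-1}$, $j(k,k+1)=\frac12$, $j(k+1,k)=1$, $D=0$ and $\D=L^2(\pi)$. This stable M/M/1 queue has a spectral gap. Let $\alpha\in C_b^\infty(\R)$ take values in $[\frac14,\frac34]$ and be strictly decreasing on $[0,1]$. Take $n=2$, $T=1$, $x_0=0$, $X^\e_0=0$, $\sigma=0$ and $b=(1,\mathbf 1_{\{y\ge1\}})$. Let $Q_x$ have arrival rate $\alpha(x_1)$ and service rate $1$. The path $\varphi_t=(t,t)$ corresponds to a queue that is always busy.

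Apply Lemma \ref{dv}(ii) to the single generator $Q_x$, with its own equilibrium as reference measure. It bounds $\Lambda_x$ by the top of the spectrum:
\[
\Lambda_x(\mathbf 1_{\{y\ge1\}})\le\sup_{\sum g_k^2=1}\Big\{\sum_{k\ge1}g_k^2-\sum_{k\ge0}(\sqrt\alpha\,g_k-g_{k+1})^2\Big\}\le2\sqrt\alpha-\alpha .
\]
Taking $p=(0,1)$ gives $S_1(\varphi)\ge\int_0^1(1-\sqrt{\alpha(t)})^2\dd t$. With $\bar\alpha=\int_0^1\alpha(t)\dd t$, this is strictly larger than $(1-\sqrt{\bar\alpha})^2$ by Jensen's inequality.

Now drive the queue by Poisson processes $N^+$ of arrivals and $N^-$ of potential services, so that $X^\e\ge N^+-N^-$. Change their rates to $\alpha(t)/(\e\sqrt{\bar\alpha})$ and $\sqrt{\bar\alpha}/\e$. The relative entropy of the new law is
\[
\e^{-1}\big[\bar\alpha\,h(1/\sqrt{\bar\alpha})+h(\sqrt{\bar\alpha})\big]=\e^{-1}(1-\sqrt{\bar\alpha})^2 .
\]
Under the new law, $\e(N^+_t-N^-_t)$ converges uniformly in probability to $\int_0^t(\alpha(\tau)-\bar\alpha)\dd\tau/\sqrt{\bar\alpha}$, which is positive on $(0,1)$. So $M^\e\to\varphi$ in probability. By the entropy inequality, every neighbourhood $O$ of $\varphi$ satisfies
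\[
\liminf_{\e\to0}\e\log\PP(M^\e\in O)\ge-(1-\sqrt{\bar\alpha})^2 .
\]
For small closed balls around $\varphi$, this contradicts the upper bound of an LDP with rate function $S_1$.
\end{proof}

\end{document}
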